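\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,left=30mm,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}

\title{On the Hilbert eigenvariety at critical Eisenstein points}
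\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field of degree $d\geq 2$, $p$ an odd prime which splits completely in $F$, and $E$ a Hilbert Eisenstein series of weight $k\geq 3$ and level prime to $p$. A $p$-stabilization of $E$ which is critical at $r\geq 1$ of the primes above $p$ defines a point of the cuspidal eigenvariety. Over $\Q$, Bella\"iche and Chenevier proved that such points are smooth. We show that over $F$ this remains true for $r=1$, given Leopoldt's conjecture, and is false for $r\geq 2$. In the second case the local ring is not factorial, and its Galois pseudocharacter is not the trace of a representation. The result for $r\geq 2$ is unconditional when $d\geq 3$, and holds for all but finitely many $k$ when $d=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real field of degree $d\geq 2$ and $p$ is an odd prime which splits completely in $F$. We choose an isomorphism $\mathbb{C}\cong\overline{\Q}_p$, and use it to identify the real places of $F$ with the set $S$ of primes above $p$. Fix an integer $N\geq 4$ prime to $p$. We write $G$ for the Galois group of the maximal extension of $F$ unramified outside $Np\infty$, and $G_v$ for the absolute Galois group of $F_v$. Frobenius elements are geometric, and the cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$.

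Let $k\geq 3$. Let $\chi,\psi$ be primitive narrow ray class characters such that $\cond(\chi)\cond(\psi)$ divides $N$ and $\chi\psi$ has sign $(-1)^k$ at every real place. There is an Eisenstein series $E=E_k(\chi,\psi)$ of parallel weight $k$ whose $T_\q$-eigenvalue is $\chi(\q)+\psi(\q)\Nm(\q)^{k-1}$ \cite[\S 3]{Sh}. Its Galois representation is $\eta_1\oplus\eta_2$, where
\begin{equation*}
\eta_1=\chi,\qquad \eta_2=\psi\varepsilon^{1-k}.
\end{equation*}
The $p$-stabilizations of $E$ are the forms $E_I$, for $I\subset S$, with
\begin{equation*}
U_vE_I=\psi(v)p^{k-1}E_I\quad (v\in I),\qquad U_vE_I=\chi(v)E_I\quad (v\notin I).
\end{equation*}
We call the primes in $I$ \emph{critical}, and put $r=|I|$.

Let $\cE$ be the cuspidal eigenvariety of tame level $N$ constructed by Andreatta, Iovita and Pilloni \cite{AIP}, with its reduced structure. It has pure dimension $d+1$ and carries a two-dimensional pseudocharacter $t:G\to\cO(\cE)$. As soon as $I$ is nonempty, $E_I$ is cuspidal as an overconvergent form, so it defines a point $x_I\in\cE$. We denote the local ring of $\cE$ at this point by $\cO_I$.

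\begin{question}
Is $\cE$ smooth at $x_I$?
\end{question}

For the Coleman--Mazur eigencurve the answer is yes. This was proven by Bella\"iche and Chenevier \cite{BC06} in tame level one, and its extension to higher level underlies the study of $p$-adic $L$-functions of critical Eisenstein series in \cite{BD}. Over totally real fields, the closest results concern two other kinds of classical points:
\begin{itemize}
\item At cuspidal points of cohomological weight, Bergdall and Hansen \cite{BH} prove that their middle-degree eigenvariety is smooth under mild hypotheses, and Hsu \cite{Hs} studies the ramification of $\cE$ over weight space.
\item At Eisenstein points of weight one, Betina, Dimitrov and Shih \cite{BDS} describe $\cE$ when Leopoldt's conjecture holds and there is a single irregular prime $\mathfrak{p}$. They find a smooth point if $[F_\mathfrak{p}:\Qp]$ is $1$, $d-1$ or $d$, and non-factorial local rings otherwise.
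\end{itemize}
To our knowledge, Question 1 has been open for every $F\neq\Q$. Our main result is that the answer depends on the number of critical primes.

\begin{thm}
Let $I\subset S$ be nonempty.\\
\indent i.\phantom{i} If $r=1$ and Leopoldt's conjecture holds for $F$ and $p$, then $\cE$ is smooth at $x_I$.\\
\indent ii. Suppose $r\geq 2$. If $d=2$, suppose also that
\begin{equation}\tag{$*$}
H^2(G,\chi^{-1}\psi\varepsilon^{2-k})=0.
\end{equation}
Then no representation $G\to GL_2(\cO_I)$ has trace $t$. The ring $\cO_I$ is not factorial, and $\cE$ is singular at $x_I$.
\end{thm}

Part \emph{ii} is unconditional for $d\geq 3$. Condition $(*)$ is a case of Schneider's conjecture, and for fixed $\chi$ and $\psi$ it is known for all but finitely many $k$ \cite{Sc}; we have not been able to remove it. Leopoldt's conjecture is known for abelian fields, so if $F/\Q$ is abelian of degree at least three, then $x_I$ is smooth if and only if $r=1$. We do not treat weight two, or primes which are not completely split.

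Ribet's method attaches to $\cO_I$ two modules $B$ and $C$, which record extensions between $\eta_1$ and $\eta_2$ in the two directions. We show that $C$ needs exactly $r$ generators, and that $B$ is not cyclic. That such information can rule out factoriality is an idea of Bella\"iche \cite{Be08}, who used it for $U(3)$; see also \cite[\S 1.6]{BC09} and \cite{BDS}. The new point is the source of the lower bounds. We take a family through a point with \emph{fewer} critical primes, freeze its weight at the ordinary primes, and change the refinement at those primes along the whole family. This gives one family through $x_I$ for each prime in $I$, and the resulting extension classes are linearly independent.

Section 2 sets up the method of \cite{BC06,BC09} over $F$ and proves Theorem 1.\emph{i}, which is a direct adaptation of the case $F=\Q$. In Section 3 we prove Theorem 1.\emph{ii}, granting the existence of the families (Theorem 2). There are three cases: $r<d$, $r=d\geq 3$, and $r=d=2$. Section 4 constructs the families, and ends with an application to non-classical generalized eigenforms.

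\section{Bella\"iche--Chenevier's Method}

All coefficients lie in a finite extension $L$ of $\Qp$, chosen large enough that the finitely many points of $\cE$ which we single out are $L$-rational. The valuation $\val$ is normalized by $\val(p)=1$.

\subsection{Galois cohomology}
Put $\xi=\eta_2/\eta_1$. This character is totally odd.

\begin{lma}
(a) $\dim H^1(G,\xi^{-1})=d$.\\
(b) The map $H^1(G,\xi)\to\bigoplus_{v\in S}H^1(G_v,\xi)$ is injective, and each summand on the right is a line.\\
(c) If $(*)$ holds, then $H^1(G,\xi^{-1})\to\bigoplus_{v\in S}H^1(G_v,\xi^{-1})$ is injective.
\end{lma}
\begin{proof}
By a theorem of Soul\'e \cite{So}, $H^2(G,\phi\varepsilon^m)=0$ for $\phi$ of finite order and $m\geq 2$. Since $k\geq 3$, this applies to $\xi^{-1}$, and (a) follows from Tate's Euler characteristic formula.

At a finite place, neither $\xi$ nor $\xi^{-1}$ restricts to $1$ or $\varepsilon$. Hence the local $H^1$ of $\xi^{\pm1}$ vanishes away from $p$ and is a line at each $v\in S$. By Poitou--Tate duality, the kernel in (b) is dual to a subspace of $H^2(G,\xi^{-1}\varepsilon)=0$, and the kernel in (c) is dual to a subspace of $H^2(G,\xi\varepsilon)$. The last group is the one in $(*)$.
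\end{proof}

Let $\delta_I$ be the dimension of the space of continuous homomorphisms $G\to L$ which are unramified at every $v\in I$. By class field theory this space is isomorphic to
\begin{equation*}
\Big\{(y_v)\in L^{S\setminus I}\ :\ \sum_v y_v\log_p(u_v)=0\text{ for all }u\in\cO_F^\times\Big\},
\end{equation*}
where $u_v$ is the image of $u$ in $F_v=\Qp$. A unit of infinite order has nonzero logarithm at every $v$. Therefore
\begin{equation}\label{delta}
\delta_S=0,\qquad \delta_I\leq d-r-1\quad\text{if }r<d.
\end{equation}
If Leopoldt's conjecture holds, every homomorphism $G\to L$ is a multiple of $\log_p\varepsilon$, so $\delta_I=0$ for all nonempty $I$.

\subsection{Classical and overconvergent Hilbert modular forms}
We write an \emph{integral weight} as $(n,w)$, with $n=(n_v)\in\Z^S$ and $w\in\Z$. It stands for the multiweight $((k_v),w)$ of \cite{TX}, where
\begin{equation*}
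k_v=w-2n_v.
\end{equation*}
Twisting by the $m$-th power of the norm replaces $(n,w)$ by $(n+m,w+2m)$, so the inequality $w\geq k_v$ imposed in \emph{loc. cit.} is no restriction. We write $a_v$ for the normalized operator $p^{-n_v}U_v$, and also for its eigenvalue. The forms $E_I$ have weight $\kappa=(0,k)$.

The weight space $\cW$ carries characters $\mathbf{n}_v,\mathbf{w}:\Z_p^\times\to\cO(\cW)^\times$ interpolating $z\mapsto z^{n_v}$ and $z\mapsto z^w$. Their derivatives at $1$, again denoted $n_v$ and $w$, are coordinates near any integral weight. We use the following facts.

\begin{itemize}
\item[(E1)] Fix an integral weight and $h\geq 0$. For every small enough polydisc $\Omega$ around this weight, there is a finite projective $\cO(\Omega)$-module $M$ whose fibers are the spaces of overconvergent cusp forms of slope $\sum_v\val(a_v)\leq h$. The part of $\cE$ over $\Omega$ of slope at most $h$ is $\Sp\T$, where $\T$ is the reduced quotient of the $\cO(\Omega)$-algebra generated by the operators $T_\q,S_\q$ ($\q\nmid Np$) and $a_v$ ($v\in S$) on $M$. See \cite[\S\S 4,5]{AIP} and \cite{Bu}.
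\item[(E2)] A point of integral weight with $k_v\geq 2$ and $\val(a_v)<k_v-1$ for all $v$ is classical. See \cite{Sa} and \cite[Thm. 1]{TX}.
\item[(E3)] The pseudocharacter $t$ is continuous, with $t(\Frob_\q)=T_\q$ and $\det t(\Frob_\q)=\Nm(\q)S_\q$ \cite[\S 5]{AIP}. Suppose $z$ is a point of integral weight coming from a cuspidal representation $\pi$ with all $k_v\geq 2$. Its Galois representation $\rho_z$ has Hodge--Tate weights $n_v<w-1-n_v$ at $v$. Either $\pi_v$ is special and $\val(a_v)=(k_v-2)/2$, or $\pi_v$ is unramified. In the second case $\rho_z|_{G_v}$ is crystalline, and the eigenvalues of its crystalline Frobenius are those of $U_v$ on the Iwahori invariants of $\pi_v$ \cite{Sk}.
\end{itemize}

The operator $U_p=\prod_vU_v$ acts with finite order on the constant terms of overconvergent forms of weight $\kappa$, as one sees from its effect on $q$-expansions. If $I\neq\emptyset$, its eigenvalue on $E_I$ has positive valuation. Thus $E_I$ vanishes at the cusps of the ordinary locus, which is why the point $x_I$ exists.

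Let $y\in\cE$ have integral weight. By a \emph{small neighborhood} of $y$ we mean the connected component $X$ of $y$ in a space $\Sp\T$ as in (E1), with $\Omega$ so small that $|a_v-a_v(y)|<|a_v(y)|$ on $X$ for all $v$. Since $\T$ is finite over $\cO(\Omega)$, these form a basis of neighborhoods of $y$. We call a point \emph{good} if its weight is integral and not parallel, and
\begin{equation*}
k_v\geq 3,\qquad \val(a_v)<(k_v-2)/2\qquad\text{for all }v\in S.
\end{equation*}
By (E2) and (E3), a good point comes from a cuspidal representation which is unramified above $p$.

\begin{lma}
Let $X$ be a small neighborhood of $y$.\\
(a) The good points with all $k_v$ larger than any given bound are Zariski dense in $X$.\\
(b) Let $P\subsetneq S$, and let $D\subset X$ be the reduced subspace on which $w$ and the $n_v$, $v\in P$, keep their values at $y$. The points of integral weight with $k_v\geq 2$ for $v\notin P$ are Zariski dense in $D$. If $k_v(y)\geq 3$ and $\val(a_v(y))=0$ for all $v\in P$, then so are the good points.
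\end{lma}
\begin{proof}
Let $\Omega'$ be $\Omega$ in case (a), and the subspace of $\Omega$ defined by the given equations in case (b). The space $X$, resp. $D$, is the support of a direct summand of the projective $\cO(\Omega')$-module $M\otimes\cO(\Omega')$. Hence each of its irreducible components is finite and surjective over $\Omega'$, and the preimage of a Zariski dense subset of $\Omega'$ is Zariski dense. The non-parallel integral weights for which all the varying $k_v$ are large are Zariski dense in $\Omega'$. As the slopes are constant on $X$, the lemma follows.
\end{proof}

At good points the character $\det t\cdot(\mathbf{w}\circ\varepsilon)\varepsilon^{-1}$ has finite order and conductor dividing $N\infty$. It is therefore constant on $X$. In particular, on a small neighborhood of $x_I$ we have
\begin{equation}\label{det}
\det t\equiv\eta_1\eta_2\pmod{w-k}.
\end{equation}

\subsection{Extensions attached to a pseudocharacter}
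Let $y\in\cE$ be a point at which $t$ specializes to $\eta_1+\eta_2$, and let $(A,\m)$ be a nonzero reduced quotient of $\cO_{\cE,y}$. This is an excellent henselian local ring with residue field $L$. Put
\begin{equation*}
\Ker t=\{\alpha\in A[G]: t(\alpha g)=0\text{ for all }g\in G\},\qquad R=A[G]/\Ker t.
\end{equation*}
We let $A[G]$ act on representations over $L$ through $A\to L$. Define
\begin{equation*}
\cB(A)\subset H^1(G,\xi^{-1}),\qquad \cC(A)\subset H^1(G,\xi)
\end{equation*}
to be the spaces of extensions $0\to\eta_1\to V\to\eta_2\to 0$, resp. $0\to\eta_2\to V\to\eta_1\to0$, which are killed by $\Ker t$.

\begin{prp}[{\cite[Thms. 1.4.4, 1.5.5, Props. 1.5.1, 1.5.10, 1.6.1]{BC09}}]
There are orthogonal idempotents $e_1,e_2\in R$ with sum $1$, such that $t$ gives ring isomorphisms $e_iRe_i\cong A$ and $t(e_ig)\equiv\eta_i(g)\pmod{\m}$. For any such pair, put $B=e_1Re_2$ and $C=e_2Re_1$, and let $J\subset A$ be the ideal generated by the $t(bc)$ with $b\in B$, $c\in C$.\\
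(a) $J$ is the smallest ideal modulo which $t$ is a sum of two characters lifting $\eta_1$ and $\eta_2$.\\
(b) $B$ and $C$ are finite $A$-modules, with minimal numbers of generators $\dim\cB(A)$ and $\dim\cC(A)$.\\
(c) If $A$ is factorial, then $t$ is the trace of a representation $G\to GL_2(A)$.
\end{prp}

In particular, if $J\neq 0$ then $\cB(A)$ and $\cC(A)$ are both nonzero. Computing $bcb'$ in two ways gives $t(bc)b'=t(b'c)b$, so that
\begin{equation}\label{rankone}
t(bc)\,t(b'c')=t(b'c)\,t(bc').
\end{equation}

Suppose $A'$ is a second ring of this kind, possibly at another point, and $f:A\to A'$ is a local $L$-algebra homomorphism carrying $t$ to $t$. Then $f$ maps $\Ker t$ into $\Ker t$. It follows that
\begin{equation}\label{funct}
\cB(A')\subset\cB(A),\qquad \cC(A')\subset\cC(A).
\end{equation}
Moreover $R\otimes_AA'$ surjects onto the algebra attached to $A'$. So the images of $B$, $C$ and $J$ generate the corresponding objects for $A'$.

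\begin{lma}
Suppose $y$ has integral weight and $\val(a_v(y))=0$. If $n_v(y)=0$, then every class in $\cC(A)$ is trivial on $G_v$. If $n_v(y)=k-1$, then every class in $\cB(A)$ is trivial on $G_v$.
\end{lma}
\begin{proof}
Let $X$ be a small neighborhood of $y$. Let $\lambda:G_v\to\cO(X)^\times$ be the product of $(\mathbf{n}_v\circ\varepsilon)^{-1}$ and the unramified character sending $\Frob_v$ to $a_v$, and put $\lambda'=\lambda^{-1}\det t$. At a good point $z$, the Frobenius eigenvalue $p^{n_v}a_v$ has valuation equal to the smaller Hodge--Tate weight. By weak admissibility, $\rho_z|_{G_v}$ has $\lambda_z$ as a subrepresentation, with quotient $\lambda'_z$. By Lemma 2(a) we conclude that $t|_{G_v}=\lambda+\lambda'$, and that
\begin{equation*}
(g-\lambda(g))(g'-\lambda'(g'))\in\Ker t\qquad\text{for all }g,g'\in G_v.
\end{equation*}
The character $\lambda_y$ has Hodge--Tate weight $n_v(y)$, so it is $\eta_1|_{G_v}$ in the first case and $\eta_2|_{G_v}$ in the second.

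In either case we have an extension $0\to\lambda'_y\to V\to\lambda_y\to 0$ of $G_v$-modules killed by the elements above. Choose $g'$ with $\lambda_y(g')\neq\lambda'_y(g')$. The image of $g'-\lambda'_y(g')$ on $V$ is a line which maps onto the quotient, and every $g\in G_v$ acts on this line by $\lambda_y(g)$. So the extension splits.
\end{proof}

\subsection{Theorem 1.i}
We now take $A=\cO_I$, with $I$ nonempty, and keep the notation $\m,B,C,J$. By Lemmas 1 and 3,
\begin{equation}\label{upper}
\dim\cB(\cO_I)\leq d,\qquad\dim\cC(\cO_I)\leq r.
\end{equation}

Fix $v\in S$. By (E3) and Lemma 2(a), a small neighborhood of $x_I$ is a weakly refined family for $G_v$ in the sense of \cite[\S 4.2]{BC09}. Its weights are $n_v$ and $w-1-n_v$, its normalized Frobenius eigenvalue is $a_v$, and as the set of crystalline points we take the good points together with $x_I$. At $x_I$ the representation $\eta_1\oplus\eta_2$ is multiplicity free, and its Hodge--Tate weights and Frobenius eigenvalues are simple. The following result, which rests on Kisin's interpolation of crystalline periods \cite{Ki}, therefore applies.

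\begin{prp}[{\cite[\S 4.3, Thms. 4.3.2, 4.3.4]{BC09}}]
Let $\mathfrak{a}\supset J$ be a proper ideal of finite colength, and write $t\equiv\tilde\eta_1+\tilde\eta_2\pmod{\mathfrak{a}}$ with $\tilde\eta_i$ lifting $\eta_i$. Let $j=2$ if $v\in I$, and $j=1$ otherwise.\\
(a) The character $\tilde\eta_j|_{G_v}\cdot(\mathbf{n}_v\circ\varepsilon)$ is crystalline, with crystalline Frobenius $a_v$.\\
(b) If $v\in I$, the difference of the weights is constant: $w-1-2n_v\equiv k-1\pmod{\mathfrak{a}}$.
\end{prp}

\begin{lma}
The tangent space of $\cO_I/(J,w-k)$ has dimension at most $\delta_I$. In particular, if $\delta_I=0$ then $\m=(J,w-k)$.
\end{lma}
\begin{proof}
Let $\tau:\cO_I\to L[s]/(s^2)$ be an $L$-algebra homomorphism killing $J$ and $w-k$. By Proposition 1(a) and \eqref{det},
\begin{equation*}
\tau\circ t=\eta_1(1+s\alpha)+\eta_2(1-s\alpha)
\end{equation*}
for a continuous homomorphism $\alpha:G\to L$, which depends linearly on the tangent vector $\tau$.

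Recall that a crystalline extension of the trivial character by itself is unramified. If $v\in I$, Proposition 2(b) gives $\tau(n_v)=0$, and then Proposition 2(a) shows that $\alpha$ is unramified at $v$. So $\alpha$ lies in a space of dimension $\delta_I$.

Suppose $\alpha=0$. Then $\tau(T_\q)$ and $\tau(S_\q)$ are constants. Proposition 2(a) forces $\tau(n_v)=0$ for $v\notin I$ as well, and then shows that every $\tau(a_v)$ is constant. By (E1), $\tau$ is the zero tangent vector. The last assertion follows from Nakayama's lemma.
\end{proof}

The ideal $J$ is generated by $\dim\cB(\cO_I)\cdot\dim\cC(\cO_I)$ elements, and $\cO_I$ has dimension $d+1$. Lemma 4 thus gives
\begin{equation}\label{count}
d+1\leq\dim\m/\m^2\leq\dim\cB(\cO_I)\cdot\dim\cC(\cO_I)+1+\delta_I.
\end{equation}
If $r=1$ and Leopoldt's conjecture holds, the right hand side is at most $d+1$ by \eqref{upper}. So $\cO_I$ is regular, which is Theorem 1.\emph{i}.

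\section{Several critical primes}

To bound $\cB(\cO_I)$ and $\cC(\cO_I)$ from below we need families through $x_I$ with prescribed local behavior. They are supplied by the next theorem, whose proof is postponed to Section 4. All maps in it are local $L$-algebra homomorphisms carrying $t$ to $t$.

\begin{thm}
(a) Let $\emptyset\neq I_0\subset I$. There is a map, compatible with the weights,
\begin{equation*}
\cO_I\to\big(\cO_{I_0}/(w-k,\ n_v:v\in I\setminus I_0)\big)_{red}.
\end{equation*}
(b) Let $d=2$ and $S=\{u,v\}$. There is a point $y\in\cE$ of integral weight $(n_u,n_v,w)=(0,k-1,k)$, with $t_y=\eta_1+\eta_2$ and $a_v(y)=\psi(v)$, and a map
\begin{equation*}
\cO_S\to\big(\cO_{\cE,y}/(w-k,\ n_v-k+1)\big)_{red}
\end{equation*}
sending $n_u$ to $n_u$ and $w$ to $k$.
\end{thm}

\begin{prp}
The space $\cC(\cO_I)$ has dimension exactly $r$.
\end{prp}
\begin{proof}
For $u\in I$, put
\begin{equation*}
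A_u=\big(\cO_{\{u\}}/(w-k,\ n_v:v\neq u)\big)_{red}.
\end{equation*}
This ring has dimension at least one, while $A_u/(n_u)$ is artinian by (E1). So $n_u\neq0$ in $A_u$. In $\cO_S$ we have $n_u\in(J,w-k)$, by Lemma 4 and \eqref{delta}. Applying the map $\cO_S\to A_u$ of Theorem 2(a), we find that the ideal $J$ of $A_u$ is nonzero. Hence $\cC(A_u)$ contains a class $c_u\neq 0$.

By Lemma 3, $c_u$ is trivial on $G_v$ for every $v\neq u$. By Lemma 1(b), it is nontrivial on $G_u$. The classes $c_u$, $u\in I$, are therefore linearly independent. Theorem 2(a) also gives a map $\cO_I\to A_u$, so they lie in $\cC(\cO_I)$ by \eqref{funct}. The opposite inequality is \eqref{upper}.
\end{proof}

\begin{prp}
Under the hypotheses of Theorem 1.ii, $\dim\cB(\cO_I)\geq 2$.
\end{prp}

Let us first deduce Theorem 1.\emph{ii}. Suppose $\rho:G\to GL_2(\cO_I)$ has trace $t$. Choose $g_0\in G$ with $\eta_1(g_0)\neq\eta_2(g_0)$. By Hensel's lemma we may assume that $\rho(g_0)$ is diagonal, with entries lifting $\eta_1(g_0)$ and $\eta_2(g_0)$. The algebra generated by $\rho(G)$ then has the form
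\begin{equation*}
\begin{pmatrix}\cO_I&B'\\ C'&\cO_I\end{pmatrix}
\end{equation*}
for two ideals $B',C'$. It surjects onto $R$, and we may take for $e_1,e_2$ the images of the diagonal idempotents. Then $B$ and $C$ are quotients of $B'$ and $C'$, and $J=B'C'$.

By Propositions 3 and 4, neither $B$ nor $C$ is cyclic. So $B'$ and $C'$ are proper ideals, and $J\subset\m^2$. Lemma 4 and \eqref{delta} now give $\dim\m/\m^2\leq 1+\delta_I\leq d$, which is impossible in a ring of dimension $d+1$. Thus $\rho$ does not exist. By Proposition 1(c), $\cO_I$ is not factorial, and hence not regular.

We prove Proposition 4 in three cases.

\subsection{$r<d$}
If $\dim\cB(\cO_I)\leq 1$, then \eqref{count}, \eqref{upper} and \eqref{delta} give
\begin{equation*}
d+1\leq r+1+(d-r-1)=d,
\end{equation*}
a contradiction.

\subsection{$r=d\geq 3$}
Counting generators is no longer enough. We pass to a point with $d-1$ critical primes, and show that the module $B$ there cannot become cyclic on a hypersurface.

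\begin{lma}
Let $(A,\m)$ be an excellent local domain of dimension $d\geq 3$. Let $(z_{ij})$, with $0\leq i\leq m$ and $1\leq j\leq d-1$, be a matrix of rank one over $A$ whose entries generate $\m$. Then there is no $f\in\m$ such that $z_{ij}\in\sqrt{(f)}$ for all $i\geq 1$ and all $j$.
\end{lma}
\begin{proof}
Suppose $f$ exists. The span of the columns defines a morphism from $\Spec A\setminus\{\m\}$ to $\mathbb{P}^m$. Let $Y$ be the normalization of the closure of its graph in $\mathbb{P}^m_A$. Then $Y$ is finite over $\mathbb{P}^m_A$, and $\pi:Y\to\Spec A$ is proper and birational. Let $Y_0=\pi^{-1}(\m)$, and let $Y_1$ be the closure of $\pi^{-1}(V(f)\setminus\{\m\})$. The zero set of $f$ on $Y$ is $Y_0\cup Y_1$.

The set $Y_1$ is nonempty, so it meets $Y_0$ because $\pi$ is proper. By the assumption on $f$, it maps into the section $(1:0:\cdots:0)$ of $\mathbb{P}^m_A$. Hence $Y_0\cap Y_1$ is a finite nonempty set of closed points. Let $\cO$ be the local ring of $Y$ at one of them. It is excellent and normal, and it has dimension $d$ by the dimension formula.

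In $\cO$ we have $z_{ij}=s_iz_{0j}$, where $s_1,\ldots,s_m$ are the affine coordinates on $\mathbb{P}^m$. So $Y_0$ is cut out in $\Spec\cO$ by the $d-1$ elements $z_{0j}$, and it contains a point other than the closed point. The same is true of $Y_1$, by its definition as a closure. Since $Y_0$ and $Y_1$ meet in $\Spec\cO$ only at the closed point, the punctured spectrum of $\cO/(f)$ is disconnected.

On the other hand, the completion $\widehat\cO$ is a domain of dimension at least three. By Grothendieck's connectedness theorem \cite[XIII, Thm. 2.1]{SGA2}, the punctured spectrum of $\widehat\cO/(f)$ is connected. It surjects onto that of $\cO/(f)$, and we have a contradiction.
\end{proof}

Suppose $\dim\cB(\cO_S)\leq 1$. Choose $v\in S$, put $I_0=S\setminus\{v\}$, and let $B,C,J$ now refer to $\cO_{I_0}$. Put
\begin{equation*}
A'=\big(\cO_{I_0}/(w-k,n_v)\big)_{red}.
\end{equation*}
By Theorem 2(a) and \eqref{funct}, $\dim\cB(A')\leq 1$. So the module $B_{A'}$ which Proposition 1 attaches to $A'$ is cyclic. It is a quotient of $B$, so we can choose generators $b_0,\ldots,b_m$ of $B$ such that $b_1,\ldots,b_m$ map to zero in $B_{A'}$. By \eqref{upper}, $C$ has generators $c_1,\ldots,c_{d-1}$. Put $z_{ij}=t(b_ic_j)$. For $i\geq 1$ these elements vanish in $A'$, that is, they lie in the radical of $(w-k,n_v)$.

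Let $A$ be a quotient of $\cO_{I_0}/(w-k)$ which is a domain of dimension $d$. We have $\delta_{I_0}=0$ by \eqref{delta}, so by Lemma 4 the $z_{ij}$ generate the maximal ideal of $A$. By \eqref{rankone} they form a matrix of rank one. Taking $f=n_v$ contradicts Lemma 5.

\subsection{$r=d=2$}
Write $S=\{u,v\}$, and let $A'$ be the target of the map in Theorem 2(b). As in the proof of Proposition 3, $n_u$ is nonzero in $A'$ and lies in the ideal $(J,w-k)$ of $\cO_S$. So the ideal $J$ of $A'$ is nonzero, and $\cB(A')\neq 0$. We have $n_v(y)=k-1$ and $\val(a_v(y))=0$. By Lemma 3 and \eqref{funct}, $\cB(\cO_S)$ therefore contains a nonzero class which is trivial on $G_v$.

Exchanging $u$ and $v$, we see that it also contains a nonzero class which is trivial on $G_u$. By $(*)$ and Lemma 1(c), these two classes are not proportional. This completes the proof of Proposition 4.

\section{Families passing through $x_I$}

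It remains to prove Theorem 2. Fix $\Omega$ and $\T$ as in (E1), for the weight $\kappa$ and the bound $h=d(k-1)$. All the points $x_I$ lie on $\Sp\T$. Both constructions use the following standard interpolation principle.

\begin{lma}
Let $D$ be a reduced affinoid over $\Omega$, with functions $T'_\q,S'_\q,a'_v\in\cO(D)$. Suppose that at a Zariski dense set of points, their values are the eigenvalues of an overconvergent cusp form of the corresponding weight and of slope at most $h$. Then there is a morphism $D\to\Sp\T$ over $\Omega$ which pulls back $T_\q,S_\q,a_v$ to $T'_\q,S'_\q,a'_v$.
\end{lma}
\begin{proof}
Any polynomial relation over $\cO(\Omega)$ between the generators $T_\q,S_\q,a_v$ of $\T$ is satisfied by the primed functions at each of the given points. Since $D$ is reduced, it holds in $\cO(D)$.
\end{proof}

\subsection{Changing the refinement}
On the eigencurve, the passage from a $p$-stabilized form to its twin \cite{GM} is possible only at isolated points. Over $F$ it can be done in families, because the weight at $v$ can be held fixed while the other weights vary. Families of this partially classical kind are studied in \cite{DH}; here we need only Lemma 2.

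Let $\emptyset\neq I_0\subset I$ and $P=I\setminus I_0$. Let $D$ be the reduced subspace of a small neighborhood of $x_{I_0}$ defined by $w=k$ and $n_v=0$ for $v\in P$. For $v\in P$ we have $k_v=k\geq 3$ and $\val(a_v)=0$ on $D$. So the good points are Zariski dense in $D$, by Lemma 2(b). Define $T'_\q=T_\q$, $S'_\q=S_\q$, and
\begin{equation*}
a'_v=\chi\psi(v)\,p^{k-1}a_v^{-1}\quad(v\in P),\qquad a'_v=a_v\quad(v\notin P).
\end{equation*}

A good point $z\in D$ comes from a cuspidal representation $\pi$ which is unramified above $p$. For $v\in P$, the two eigenvalues of $U_v$ on the Iwahori invariants of $\pi_v$ have product $\chi\psi(v)p^{k-1}$, by (E3) and \eqref{det}. They are thus $a_v(z)$ and $a'_v(z)$. Choosing the second one at each $v\in P$ gives a classical cusp form of the same weight, whose eigenvalues are the values of the primed functions at $z$. Its slope is $r(k-1)\leq h$.

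Lemma 6 now gives a morphism $D\to\cE$ over $\cW$. It preserves $t$, by the Chebotarev density theorem. For $v\in P$ we have $a'_v(x_{I_0})=\psi(v)p^{k-1}$, so it sends $x_{I_0}$ to $x_I$. The induced map of local rings is the one required in Theorem 2(a).

\subsection{Companion families}
Let $d=2$ and $S=\{u,v\}$. We use the differential operators of the dual BGG complex \cite[\S\S 2,3]{TX}. For $k_v\geq 2$, the operator $\Theta_v$ takes overconvergent forms whose weight at $v$ is $2-k_v$ to overconvergent forms whose weight at $v$ is $k_v$, without changing $w$ or the weight at $u$. It commutes with the $T_\q$, the $S_\q$ and the unnormalized operators $U_u,U_v$. Up to a nonzero constant, it multiplies the coefficient of $q^\beta$ by the $(k_v-1)$-th power of the image of $\beta$ in $F_v$. In particular its image is cuspidal, and it is injective on cusp forms. The link between these operators and local splitting is familiar at cuspidal points; see \cite{Bg,Hs}.

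\begin{lma}
There is an overconvergent eigenform $E^-$ of weight $(0,2-k)$, with Galois representation $\psi\oplus\chi\varepsilon^{k-1}$, such that $a_u=\psi(u)$ and $a_v=\psi(v)$.
\end{lma}
\begin{proof}
This is well known, and we recall the argument. Let $H$ be a lift of a power of the Hasse invariant. It has parallel weight $m$ divisible by $p-1$, and its $q$-expansions are congruent to $1$ modulo $p$. For large $j$, let $E^{(j)}$ be the ordinary stabilization of $E_{2-k+mp^j}(\psi,\chi)$. The $q$-expansions of $E^{(j)}H^{-p^j}$ converge as $j\to\infty$. For the constant terms this follows from \cite{DR}, since the $p$-adic $L$-function can have a pole only in weight zero. By the $q$-expansion principle, the limit $E^-$ lies in the Banach space $V$ of forms of weight $2-k$ on the ordinary locus. It has the stated eigenvalues.

There is a Banach space $V^\dagger$ of overconvergent forms, dense in $V$, on which $U_p$ is compact \cite{KL}. The operator $U_p$ has norm at most one on $V$. So the ordinary projector $e=\lim U_p^{n!}$ preserves $V^\dagger$, has finite rank there, and is continuous on $V$. It follows that $eV=eV^\dagger$. As $eE^-=E^-$, the form $E^-$ is overconvergent.
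\end{proof}

Twist $E^-$ by the $(k-1)$-th power of the norm. The result has weight $(n_u,n_v,w)=(k-1,k-1,k)$, Galois representation $\eta_1\oplus\eta_2$, and the same normalized eigenvalues $a_u,a_v$. Applying $\Theta_u$, we get a nonzero overconvergent cusp form of weight $(0,k-1,k)$, with
\begin{equation*}
a_u=\psi(u)p^{k-1},\qquad a_v=\psi(v).
\end{equation*}
Let $y\in\cE$ be the corresponding point.

Let $D$ be the reduced subspace of a small neighborhood of $y$ defined by $w=k$ and $n_v=k-1$. We map $D$ to $\Omega$ by keeping $\mathbf{n}_u$ and $\mathbf{w}$, and replacing $\mathbf{n}_v$ by the trivial character. Define
\begin{equation*}
T'_\q=T_\q,\qquad S'_\q=S_\q,\qquad a'_u=a_u,\qquad a'_v=p^{k-1}a_v.
\end{equation*}
By Lemma 2(b), the points of integral weight with $k_u\geq 2$ are Zariski dense in $D$. Each of them comes from an overconvergent cuspidal eigenform $f$ whose weight at $v$ is $2-k$. The form $\Theta_vf$ is nonzero and cuspidal, its eigenvalues are the values of the primed functions, and its slope is $2(k-1)=h$. Lemma 6 gives a morphism $D\to\cE$ which preserves $t$ and sends $y$ to $x_S$. This proves Theorem 2(b), and with it Theorem 1. \qed

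\subsection{Application to generalized eigenforms}
Over $\Q$ and at minimal level, the generalized eigenspace of a critical Eisenstein series contains a non-classical form only if a certain value of a $p$-adic $L$-function vanishes, which is expected never to happen \cite{BC06,BD}. Over $F$, such forms appear whenever two primes are critical.

\begin{cor}
Assume the hypotheses of Theorem 1.ii, and suppose $\cond(\chi)\cond(\psi)=N\cO_F$. Then the generalized eigenspace of $E_I$ in the space of overconvergent cusp forms of weight $k$ and tame level $N$ contains a form which is not classical.
\end{cor}
\begin{proof}
The series $E$ is new of level $N$. Among classical forms of level $\Gamma_1(N)\cap\Gamma_0(p)$, its generalized eigenspace for the Hecke operators away from $Np$ is therefore spanned by the $2^d$ stabilizations of $E$. These are separated by the $U_v$. So the classical part of the generalized eigenspace of $E_I$ is a line.

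If this line were the whole generalized eigenspace, the summand of $M$ supported near $x_I$ would have rank one. Then $\cO_I$ would be the local ring of $\cW$ at $\kappa$, which is regular. This contradicts Theorem 1.\emph{ii}.
\end{proof}

\end{document}
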